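# Forcing the reals to be countable: the strength of Cantor's theorem without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which principles of finite-type arithmetic imply, over intuitionistic set theory IZF, that the Cauchy reals are uncountable. They are exactly those that imply ¬¬WLPO. Indeed, "the Cauchy reals are countable" has the same finite-type consequences as ¬WLPO. It is therefore consistent with Church's thesis and with each of Kihara's separations below weak König's lemma. We also construct a localic topos in which the Dedekind reals and the Hilbert cube are countable. Finally, we show that countability of the Dedekind reals refutes Church's thesis, and that countability of either kind of reals yields a nowhere continuous real function.

## 1. Introduction

Constructive reverse mathematics asks how much excluded middle a theorem needs. Kihara [K] studies this question over IZF without countable choice. Using realizability relative to Weihrauch degrees, he separates the lesser limited principle of omniscience (LLPO), robust division (RDIV), binary expansion (BE), the intermediate value theorem (IVT) and weak König's lemma (WKL).

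Without countable choice, the same question arises for a more basic theorem: the uncountability of the reals. We answer it for the Cauchy reals.

### Previous results

Write $\mathbb R_c$ for the Cauchy reals and $\mathbb R_d$ for the Dedekind reals. An inhabited set is *countable* if $\mathbb N$ maps onto it, and *uncountable* if it is not countable.

Cantor's proof uses either excluded middle or countable choice. Blechschmidt and Hutzler [BlH] avoided both, but only for the MacNeille reals. Lubarsky [L] showed that IZF does not prove $\mathbb R_c$ to be Cauchy complete.

The strongest previous result is due to Bauer and Hanson [BH]. From a non-diagonalizable sequence of Miller [M], they built a parameterized realizability topos in which $\mathbb R_d$ and the Hilbert cube are countable. That topos satisfies LLPO, IVT and Brouwer's fixed-point theorem. They expect, but do not verify, that their construction gives a model of intuitionistic set theory. They also ask whether all real functions in their topos are continuous. Arulseelan and Hanson [AH] applied the topos to the mean value theorem.

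The April 2026 version of [BH], which I follow, states that $\mathbb R_c$ is uncountable in that topos. Another version, of which I have seen only part of the abstract, states that $\mathbb R_c=\mathbb R_d$ there. I therefore credit the bare consistency of countable Cauchy reals to Bauer and Hanson.

### New results

The *weak limited principle of omniscience*, WLPO, says that every binary sequence either is or is not identically zero. It is the principle $\Pi^0_1\text{-}\mathsf{LEM}_{\mathbb R}$ of [K]. A *finite-type sentence* may quantify over numbers, sequences, functionals on sequences, and so on, with no restriction on logical form. Section 2 gives the precise definition.

**Theorem A.** *The theories* IZF + "$\mathbb R_c$ is countable" *and* IZF + ¬WLPO *prove the same finite-type sentences. Consequently, for every set $T$ of finite-type sentences,*

$$\mathrm{IZF}+T\vdash\text{“$\mathbb R_c$ is uncountable”}\quad\Longleftrightarrow\quad \mathrm{IZF}+T\vdash\neg\neg\mathrm{WLPO}.$$

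The proof shows that every model of IZF + ¬WLPO has a forcing extension with the same sequences, the same functionals and the same Cauchy reals, in which those reals are countable.

Let CT be Church's thesis, that every function $\mathbb N\to\mathbb N$ is recursive. Let MP be Markov's principle.

**Corollary B.** *If* ZF *is consistent, then* IZF + "$\mathbb R_c$ is countable" *is consistent with each of the following:*

1. CT + MP + *countable choice for finite-type formulas;*
2. LLPO + ¬RDIV + ¬BE;
3. RDIV + ¬BE;
4. BE + ¬RDIV;
5. RDIV + BE + ¬IVT;
6. IVT + ¬WKL.

Items 2–6 strengthen the five parts of the main theorem of [K].

For the Dedekind reals we use a second, different forcing.

**Theorem C** (ZFC). *There is a nontrivial frame $H$ such that $\mathbb R_d$ and the Hilbert cube $[0,1]^{\mathbb N}$ are countable in the Heyting-valued model $V^H$ of* IZF, *and hence in the Grothendieck topos* $\mathrm{Sh}(H)$.

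The two kinds of reals behave differently.

**Theorem D** (IZF). *If some infinite decidable binary tree has no infinite path, then $\mathbb R_d$ is uncountable. In particular,* CT *implies that $\mathbb R_d$ is uncountable.*

So Theorem A fails for $\mathbb R_d$. Moreover, by Corollary B(1), it is consistent that $\mathbb R_c$ is countable while $\mathbb R_d$ is not.

**Proposition E.** *Let $R$ be $\mathbb R_c$ or $\mathbb R_d$. If $R$ is countable, then some function $R\to R$ is unbounded on every interval, and so is continuous at no point.*

Proposition E holds in IZF and in every topos with natural numbers. It answers the continuity question of [BH] in the negative.

To my knowledge, no conservation theorem for countability of the reals was known, and no Grothendieck topos was known to have countable Dedekind reals.

### Ideas used from elsewhere

The forcing in Section 3 is the familiar locale of surjections $\mathbb N\to X$; see [JT]. The new point is that it adds no number-valued functions when $X$ is indecomposable. The use of connectedness to prevent new sequences goes back to topological models [FH]. Lemma 4.2 is a standard bisection argument in the style of Ishihara [I].

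Lemma 5.1 is a topological form of Miller's fixed-point argument [M]. Theorem D is inspired by Miller's theorem that non-total continuous degrees bound PA degrees, and by the fixed-point-free computable maps of Orevkov [O] and Baigger [Ba].

## 2. Conventions

IZF has Powerset, full Separation, Collection and set induction. It proves unique choice. Outside Section 5, all mathematical arguments take place in IZF.

A rational sequence $(q_n)$ is *regular* if $|q_m-q_n|\le 2^{-n}$ for $m\ge n$. The set $\mathbb R_c$ is the quotient of the regular sequences by the usual equivalence relation. The set $\mathbb R_d$ consists of the located two-sided cuts. It is Cauchy complete and contains a copy of $\mathbb R_c$. We write $x\ne y$ for $\neg(x=y)$. The relations $x\le y$ and $x=y$ between reals are stable under double negation.

An enumeration of $\mathbb R_c$ lists equivalence classes. It need not come with a sequence of representatives, so the uncountability of $2^{\mathbb N}$ does not rule it out.

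The *finite-type sets* are generated from $\mathbb N$ by the operation
$$A_1,\dots,A_k\mapsto \mathbb N^{A_1\times\dots\times A_k}.$$
A *finite-type formula* is a bounded formula of set theory whose parameters are finite-type sets and whose free variables range over such sets.

Up to currying, this includes every formula of $\mathrm{HA}^\omega$ under its standard interpretation. All the principles in Corollary B are finite-type sentences. As usual, continuous functions in IVT are given by codes.

### Heyting-valued models

We use the following facts, due to Grayson [G]; see also [Be]. Provably in IZF, each frame $H$ gives a class $V^H$ of names and truth values $[\![\varphi]\!]\in H$ with these properties.

- Connectives and quantifiers are interpreted by the operations of $H$. Intuitionistic logic is sound, and each axiom of IZF has value $\top$.
- A name $u$ is an $H$-valued function on a set of names. Bounded quantifiers satisfy
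$$[\![\exists z\in u\ \varphi(z)]\!]=\bigvee_{v\in\operatorname{dom}u}\bigl(u(v)\wedge[\![\varphi(v)]\!]\bigr),$$
$$[\![\forall z\in u\ \varphi(z)]\!]=\bigwedge_{v\in\operatorname{dom}u}\bigl(u(v)\Rightarrow[\![\varphi(v)]\!]\bigr).$$
- Each set $a$ has a canonical name $\check a=\{(\check b,\top):b\in a\}$. The canonical names of $\mathbb N$ and $\mathbb Q$, with their arithmetic, denote the natural numbers and the rationals of $V^H$.

The category of sets of $V^H$ is equivalent to $\mathrm{Sh}(H)$; see the appendix of [Be].

## 3. Collapsing an indecomposable set

Call a set $X$ *indecomposable* if it is inhabited and every function $X\to\mathbb N$ is constant.

**Theorem 3.1** (IZF). *Let $X$ be indecomposable. There is a frame $H_X$ such that:*

1. *$[\![\check X\text{ is countable}]\!]=\top$;*
2. *for every set $A$, $[\![\mathbb N^{\check A}=(\mathbb N^A)^{\vee}]\!]=\top$, where $(\cdot)^\vee$ denotes the canonical name;*
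3. *each finite-type sentence $\varphi$ holds if and only if $[\![\varphi]\!]=\top$.*

### The frame

Let $P$ be the set of finite sequences from $X$. Juxtaposition denotes concatenation, and $q\succeq p$ means that $q$ extends $p$. Call $U\subseteq P$ *monotone* if $q\succeq p\in U$ implies $q\in U$.

Call a monotone set $U$ *saturated* if it satisfies the following two rules for every $p\in P$.

- **(S1)** If $pt\in U$ for all $t\in X$, then $p\in U$.
- **(S2)** For each $t\in X$: if $pst\in U$ for all $s\in P$, then $p\in U$.

Rule (S1) says that the generic sequence has a next term. Rule (S2) says that $t$ eventually appears in it.

Let $H_X$ be the set of saturated sets, ordered by inclusion. It is closed under arbitrary intersections. So it is a complete lattice, and each $U\subseteq P$ has a least saturated superset $\overline U$. Joins are saturations of unions.

For monotone $U$ and saturated $V$, put
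$$U\Rightarrow V=\{p:\forall q\succeq p\ (q\in U\to q\in V)\}.$$

**Lemma 3.2.** *The set $U\Rightarrow V$ is saturated. Hence $H_X$ is a frame, and $\overline U\cap\overline W=\overline{U\cap W}$ for monotone $U,W$.*

*Proof.* Monotonicity is clear.

For (S1), suppose $pt\in U\Rightarrow V$ for all $t$. Let $q\succeq p$ with $q\in U$. Comparing lengths, either $q$ extends some $pt$ or $q=p$. In the first case $q\in V$. In the second, every $pt$ lies in $U$ and hence in $V$, so $p\in V$ by (S1).

For (S2), suppose $pst\in U\Rightarrow V$ for all $s$. Let $q\succeq p$ with $q\in U$. Each $qst$ lies in $U$ and has the form $ps't$, so it lies in $V$. Hence $q\in V$ by (S2).

For monotone $W$, we have $W\subseteq (U\Rightarrow V)$ if and only if $W\cap U\subseteq V$. So $\Rightarrow$ is a Heyting implication on $H_X$. Taking $V=\overline{U\cap W}$ gives $U\cap\overline W\subseteq\overline{U\cap W}$. Applying this twice gives the last assertion. ∎

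### Bounded formulas are absolute

For a proposition $\varphi$, put $\langle\varphi\rangle=\{p\in P:\varphi\}$. This set is saturated, because $X$ and $P$ are inhabited.

**Lemma 3.3.** *For each bounded formula $\varphi$,*
$$[\![\varphi(\check a_1,\dots,\check a_k)]\!]=\langle\varphi(a_1,\dots,a_k)\rangle.$$

*Proof.* Directly from the definitions,
$$\bigcap_{a\in A}\langle\varphi(a)\rangle=\langle\forall a\in A\ \varphi(a)\rangle,\qquad \bigcup_{a\in A}\langle\varphi(a)\rangle=\langle\exists a\in A\ \varphi(a)\rangle,$$
$$\langle\varphi\rangle\Rightarrow\langle\psi\rangle=\langle\varphi\to\psi\rangle.$$
The union is saturated, so it is the join. Likewise, $\langle\cdot\rangle$ preserves $\wedge$, $\vee$ and $\bot$. In particular, the bottom of $H_X$ is $\emptyset$.

By extensionality in $V^H$,
$$[\![\check a=\check b]\!]=\bigwedge_{c\in a}\bigvee_{d\in b}[\![\check c=\check d]\!]\ \wedge\ \bigwedge_{d\in b}\bigvee_{c\in a}[\![\check c=\check d]\!].$$
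Set induction on $a$ gives $[\![\check a=\check b]\!]=\langle a=b\rangle$, and hence $[\![\check a\in\check b]\!]=\langle a\in b\rangle$. The lemma follows by induction on $\varphi$. ∎

### Disjoint joins are unions

This is the only step that uses the constancy of functions $X\to\mathbb N$.

**Lemma 3.4.** *If $U_0,U_1,\ldots\in H_X$ are pairwise disjoint, then $U=\bigcup_nU_n$ is saturated.*

*Proof.* For $p\in U$, let $\nu(p)$ be the unique $n$ with $p\in U_n$. If $q\succeq p\in U$, then $q\in U$ and $\nu(q)=\nu(p)$.

For (S1), suppose $pt\in U$ for all $t$. The function $t\mapsto\nu(pt)$ is constant, say with value $n$. Then $p\in U_n$, by (S1) for $U_n$.

For (S2), fix $t$ and suppose $pst\in U$ for all $s$. Taking $s$ empty gives $pt\in U$. Let $n=\nu(pt)$.

For each $k$, the function $s\mapsto\nu(pst)$ on $X^k$ is constant in each coordinate, and therefore constant. Evaluate it at $s=(t,\dots,t)$. For this $s$, the sequence $pst$ extends $pt$, so the constant value is $n$.

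Thus $pst\in U_n$ for every $s\in P$. By (S2) for $U_n$, we get $p\in U_n$. ∎

### Proof of Theorem 3.1

(1) Put
$$G_{n,t}=\overline{\{p:|p|>n\text{ and }p(n)=t\}}.$$
Let $\dot x$ be the name that assigns $G_{n,t}$ to the canonical name of the pair $(n,t)$. By Lemma 3.3, $[\![(\check n,\check t)\in\dot x]\!]=G_{n,t}$.

- By Lemma 3.2, $G_{n,t}\cap G_{n,t'}\subseteq\langle t=t'\rangle$. So $\dot x$ is single-valued.
- The join $\bigvee_tG_{n,t}$ contains every sequence of length greater than $n$. By repeated use of (S1), it equals $P$. So $\dot x$ is total.
- The join $\bigvee_nG_{n,t}$ contains every sequence ending in $t$. By (S2), it equals $P$. So $\dot x$ is onto $\check X$.

(2) Lemma 3.3 shows that every element of $(\mathbb N^A)^\vee$ is a function $\check A\to\mathbb N$.

Conversely, let $f$ be a name, let $W=[\![f\text{ is a function }\check A\to\mathbb N]\!]$, and let $p\in W$. For each $a\in A$, the sets
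$$U_{a,n}=W\cap[\![f(\check a)=\check n]\!]\qquad(n\in\mathbb N)$$
are pairwise disjoint and have join $W$. By Lemma 3.4, their union is $W$. So there is a unique $n$ with $p\in U_{a,n}$; call it $g(a)$. By unique choice, $g\in\mathbb N^A$.

Meets are intersections, so $p\in[\![\forall a\in\check A\ f(a)=\check g(a)]\!]$. Hence $p\in[\![f\in(\mathbb N^A)^\vee]\!]$.

(3) Canonical names commute with finite products, by Lemma 3.3. By (2) and induction on types, each finite-type set of $V^{H_X}$ is the canonical name of the corresponding set of the ground model. Lemma 3.3 now gives $[\![\varphi]\!]=\langle\varphi\rangle$. This equals $P$ exactly when $\varphi$ holds. ∎

## 4. The Cauchy reals

**Lemma 4.1.** *Under* WLPO, *every sequence $(x_n)$ in $\mathbb R_c$ omits a Cauchy real.*

*Proof.* Let $(q_k)$ represent $x$, and let $q$ be rational. Then $x\le q$ if and only if $q_k\le q+2^{-k}$ for all $k$. So WLPO decides $x\le q$. The answer does not depend on the representative.

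Let $I_0=[0,1]$. If $x_n$ is at most the midpoint of $I_n$, let $I_{n+1}$ be the right third of $I_n$. Otherwise $x_n$ is at least the midpoint, and we let $I_{n+1}$ be the left third.

The left endpoints form a regular sequence. Its limit has distance at least $3^{-n}/6$ from $x_n$. ∎

**Lemma 4.2.** *Under* ¬WLPO, *the set $\mathbb R_c$ is indecomposable.*

*Proof.* Let $f:\mathbb R_c\to\mathbb N$ and $y\in\mathbb R_c$. Equality in $\mathbb N$ is decidable, so it suffices to derive WLPO from $f(0)\ne f(y)$.

Define $g:2^{\mathbb N}\to\mathbb N$ by
$$g(\alpha)=f\Bigl(y\sum_i\alpha(i)2^{-i-1}\Bigr).$$
Call a binary string $\sigma$ *split* if $g(\sigma0^\omega)\ne g(\sigma1^\omega)$. This property is decidable, and the empty string is split. Since $g(\sigma01^\omega)=g(\sigma10^\omega)$, every split string has a split child. Always taking the leftmost split child gives $z\in2^{\mathbb N}$, all of whose initial segments are split.

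Let $z_n$ be the first of the two sequences $(z{\restriction}n)0^\omega$ and $(z{\restriction}n)1^\omega$ on which $g$ differs from $g(z)$.

Given $\gamma\in2^{\mathbb N}$, define
$$\beta(i)=\begin{cases}z(i)&\text{if }\gamma(j)=0\text{ for all }j\le i,\\ z_n(i)&\text{if }n\le i\text{ is least with }\gamma(n)=1.\end{cases}$$
If $\gamma=0^\omega$, then $\beta=z$. If $n$ is least with $\gamma(n)=1$, then $\beta=z_n$. Hence $\gamma=0^\omega$ if and only if $g(\beta)=g(z)$, and the latter is decidable. ∎

**Proof of Theorem A.** By Lemma 4.1, countability of $\mathbb R_c$ implies ¬WLPO. This gives one inclusion between the sets of consequences.

For the other, suppose IZF + "$\mathbb R_c$ is countable" proves a finite-type sentence $\varphi$. Argue in IZF + ¬WLPO. By Lemma 4.2, Theorem 3.1 applies to $X=\mathbb R_c$.

Code rationals by natural numbers. The statement "$X$ is the set of equivalence classes of regular sequences" is then a bounded formula in $X$ and finite-type sets. By Lemma 3.3 and Theorem 3.1(2), $[\![\check X=\mathbb R_c]\!]=\top$.

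So $\mathbb R_c$ is countable in $V^{H_X}$. Soundness gives $[\![\varphi]\!]=\top$, and Theorem 3.1(3) gives $\varphi$.

Finally, apply this conservation result to the negations of finite conjunctions from $T$. It shows that IZF + $T$ + "$\mathbb R_c$ is countable" is inconsistent exactly when IZF + $T$ + ¬WLPO is inconsistent. That is the displayed equivalence. ∎

The restriction to finite-type sentences is needed. Full countable choice implies uncountability and is consistent with ¬WLPO [Mc].

**Proof of Corollary B.** Theory 1 is consistent with IZF by Kleene realizability for set theory [Mc]. Theories 2–6 are consistent with IZF by [K, Theorem 1.1].

Each of the six refutes WKL. For theory 1, use Kleene's infinite recursive tree with no recursive path. For the others, use the implications from WKL to IVT, BE and RDIV recalled in [K].

IZF proves WLPO → WKL. Indeed, WLPO decides whether a node has extensions of all greater lengths. If a node has this property and its left child does not, then its right child does. This defines a path by recursion.

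Hence each theory proves ¬WLPO, and Theorem A applies. ∎

The same forcing strengthens Lubarsky's theorem.

**Proposition 4.3.** *Let $T$ be a set of finite-type sentences. If* IZF + $T$ *proves that $\mathbb R_c$ is Cauchy complete, or that $\mathbb R_c=\mathbb R_d$, then it proves* ¬¬WLPO.

*Proof.* Assume $T$ and ¬WLPO, and form the extension above. It satisfies $T$. In it, put
$$y=\sum_{n\ge0}2^{-n}\min(1,|\dot x_n|).$$
This Dedekind real is a limit of Cauchy reals, with an explicit modulus. It suffices to show that $[\![y\in\mathbb R_c]\!]=\emptyset$, that is, $[\![y=\check t]\!]=\emptyset$ for every $t\in\mathbb R_c$.

Suppose $p\in[\![y=\check t]\!]$. Let $k=|p|$ and $s=\sum_{n<k}2^{-n}\min(1,|p(n)|)$. Then
$$p00\in[\![\check t\le\check s+2^{-k-1}]\!],\qquad p1\in[\![\check t\ge\check s+2^{-k}]\!].$$
By Lemma 3.3, both inequalities hold in the ground model. This is a contradiction. ∎

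## 5. Countable Dedekind reals in a sheaf topos

In this section we work in ZFC.

The previous forcing creates new Dedekind reals, so it does not prove Theorem C. We need an enumeration that also lists every real defined from the enumeration itself. We impose one equation for each such real. A fixed-point theorem solves any countable family of these equations, and we build a frame in which only countable families matter.

Let $Q=[0,1]^{\mathbb N}$ and $C=Q^{\mathbb N}$. A point of $C$ is a sequence $x=(x_n)$ of points of $Q$.

### A fixed-point lemma

We use the Kakutani–Fan–Glicksberg theorem [F]. It says that a set-valued self-map $G$ of a nonempty compact convex subset of a Hausdorff locally convex space has a point $x\in G(x)$, provided that $G$ has closed graph and nonempty convex values.

**Lemma 5.1.** *For each $n$, let $D_n$ be an arbitrary subset of $C$, and let $g_n:D_n\to Q$ be continuous. There is $x\in C$ such that $x_n=g_n(x)$ whenever $x\in D_n$.*

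*Proof.* Fix a metric $\rho$ for $C$. If $D_n$ is empty, put $G_n(x)=Q$. Otherwise, put
$$K_n(x,\varepsilon)=\overline{\operatorname{conv}}\,\{g_n(z):z\in D_n,\ \rho(x,z)<\rho(x,D_n)+\varepsilon\},$$
$$G_n(x)=\bigcap_{\varepsilon>0}K_n(x,\varepsilon).$$
Each $G_n(x)$ is convex, and it is nonempty by compactness.

If $\rho(x,x')<\varepsilon/3$, the triangle inequality gives $K_n(x',\varepsilon/3)\subseteq K_n(x,\varepsilon)$. Hence $G_n$ has closed graph.

If $x\in D_n$, then $G_n(x)=\{g_n(x)\}$. This holds because $g_n$ is continuous and each point of $Q$ has a base of closed convex neighbourhoods.

Now take a fixed point of $x\mapsto\prod_nG_n(x)$. ∎

### The spaces $X_A$

Let $S$ be the set of nonempty subsets of $\mathbb N$, with the topology generated by the sets $\{u:n\in u\}$. For a countable set $A$, put $Y_A=C\times S^A$. In this section, countable sets of the ground model may be empty.

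Define *labels* by recursion on $\alpha<\omega_1$. A label of stage $\alpha$ is a triple $e=(A_e,D_e,f_e)$ such that:

- $A_e$ is a countable set of labels of earlier stages;
- $D_e$ is a subset of $Y_{A_e}$;
- $f_e:D_e\to Q$ is continuous.

The labels form a set. Since $\omega_1$ is regular, every such triple whose first entry is a countable set of labels is itself a label.

A *support* is a countable set $A$ of labels such that $A_e\subseteq A$ for all $e\in A$. The empty set is a support, and so is any countable union of supports.

For a support $A$, let $X_A$ be the subspace of all $(x,u)\in Y_A$ such that, for every $e\in A$ and $n\in u_e$,
$$(x,u{\restriction}A_e)\in D_e\quad\Longrightarrow\quad x_n=f_e(x,u{\restriction}A_e).\tag{1}$$
Thus $u_e$ is a nonempty set of positions at which the value of $f_e$ must appear.

We have $X_\emptyset=C$. For supports $A\subseteq B$, restriction is a continuous map $X_B\to X_A$.

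**Lemma 5.2.** *Every $X_A$ is nonempty.*

*Proof.* Choose an injection $e\mapsto n(e)$ from $A$ to $\mathbb N$, and put $u_e=\{n(e)\}$. With $u$ fixed, each map $x\mapsto f_e(x,u{\restriction}A_e)$ is continuous on a subset of $C$.

Apply Lemma 5.1 with this map as $g_{n(e)}$, and with empty domains at all other indices. The resulting pair $(x,u)$ satisfies (1). ∎

### The frame

Let $L$ be the direct limit of the lattices of open subsets of the spaces $X_A$, under inverse image. An element $[A,U]$ of $L$ is represented by an open set $U\subseteq X_A$. Two representatives are identified if their inverse images agree over some common larger support.

Any countably many supports lie in a single support. This has two consequences.

- $L$ has finite meets and countable joins, computed as intersections and unions over a common support. Finite meets distribute over countable joins.
- **(∗)** Given countably many elements of $L$, and countably many true equations between their finite meets and countable joins, there is one $X_A$ in which the elements have representatives satisfying all those equations.

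By Lemma 5.2, $0\ne1$ in $L$.

Let $H$ be the set of *σ-ideals* of $L$. These are the downward closed subsets that contain $0$ and are closed under countable joins. Meets in $H$ are intersections. The join of a family consists of all countable joins of members of its union. This set is downward closed by distributivity.

It follows that $H$ is a frame. It is nontrivial, since its bottom $\{0\}$ differs from its top $L$. The map $a\mapsto{\downarrow}a$ from $L$ to $H$ preserves finite meets and countable joins.

Write $a\Vdash\varphi$ for $a\in[\![\varphi]\!]$. For a countable set $Z$, the description of joins gives
$$a\Vdash\exists z\in\check Z\ \varphi(z)\quad\Longleftrightarrow\quad a=\bigvee_{z\in Z}a_z\ \text{ for some }a_z\Vdash\varphi(\check z).\tag{2}$$

Define a name $\dot x$ for a double sequence of cuts by putting, for rational $q$,
$$[\![q<\dot x_n(i)]\!]={\downarrow}[\emptyset,\{x:q<x_n(i)\}],$$
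$$[\![\dot x_n(i)<q]\!]={\downarrow}[\emptyset,\{x:x_n(i)<q\}].$$
The axioms for a Dedekind cut in $[0,1]$ are inequalities between countable joins of finite meets of these values. They hold for the open subsets of $C$, so they hold in $H$. Thus $\dot x$ is a sequence of points of the Hilbert cube of $V^H$.

### Proof of Theorem C

Let $r$ be a name, and suppose $a\Vdash r\in[0,1]^{\mathbb N}$. We show that $a\Vdash\exists n\ (r=\dot x_n)$.

*Step 1: represent $r$ by a continuous map.* By (2), for all $i,k\in\mathbb N$ we can choose elements $a_{ikq}$, indexed by $q\in\mathbb Q\cap[0,1]$, such that
$$a=\bigvee_qa_{ikq},\qquad a_{ikq}\Vdash|r(i)-q|<2^{-k}.$$
Put $J_{kq}=[q-2^{-k},q+2^{-k}]\cap[0,1]$. If $J_{kq}$ and $J_{lq'}$ are disjoint, then $a_{ikq}\wedge a_{ilq'}$ forces a contradiction, so it equals $0$.

By (∗), there are a support $A$ and open sets $V,V_{ikq}\subseteq X_A$, representing $a$ and $a_{ikq}$, such that
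$$V=\bigcup_qV_{ikq},\qquad V_{ikq}\cap V_{ilq'}=\emptyset\ \text{ whenever }J_{kq}\cap J_{lq'}=\emptyset.$$

Fix $p\in V$ and $i\in\mathbb N$. The compact intervals $J_{kq}$ with $p\in V_{ikq}$ intersect pairwise and have arbitrarily small lengths. So they have exactly one common point, which we call $f(p)(i)$.

The function $p\mapsto f(p)(i)$ sends $V_{ikq}$ into $J_{kq}$, so it is continuous. Hence $f:V\to Q$ is continuous.

*Step 2: use the label of $f$.* The triple $e=(A,V,f)$ is a label, and $B=A\cup\{e\}$ is a support. Put
$$w_n=[B,\{(x,u)\in X_B:n\in u_e\}].$$
Since $u_e$ is always nonempty, $\bigvee_nw_n=1$.

Suppose $(x,u)\in X_B$ restricts to a point of $V_{ikq}$, and $n\in u_e$. By (1), $x_n(i)\in J_{kq}$, so $|x_n(i)-q|<2^{1-k}$. Therefore
$$w_n\wedge a_{ikq}\Vdash|\dot x_n(i)-r(i)|<3\cdot2^{-k}.$$
Taking the join over $q$, we see that $w_n\wedge a$ forces the same inequality. This holds for all $i$ and $k$, so $w_n\wedge a\Vdash\dot x_n=r$.

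Since $a=\bigvee_n(w_n\wedge a)$, equivalence (2) gives $a\Vdash\exists n\ (r=\dot x_n)$.

Thus the Hilbert cube is countable in $V^H$. So is its image $[0,1]$. Finally, $\mathbb R_d$ is the image of $\mathbb N\times[0,1]$ under $(k,t)\mapsto k(2t-1)$, so it is countable too. ∎

## 6. Consequences of countability

We return to IZF.

### Proof of Theorem D

All reals in this proof are Dedekind reals, and $\|\cdot\|$ is the maximum norm on $\mathbb R_d^2$.

We need to rescale by a number $s\ge0$ that is not known to be positive. Let $w$ be a function from the positive reals to $\mathbb R_d^2$ with $\|w(t)\|\le1$. Define
$$s*w=\lim_k\ s\,w(\max(s,2^{-k})).$$
For each $k$, either $s>2^{-k}$ or $s<2^{1-k}$. In both cases, the terms from index $k$ onwards differ by at most $2^{2-k}$. So the limit exists. It satisfies $\|s*w\|\le s$, and it equals $s\,w(s)$ if $s>0$.

**Lemma 6.1.** *Suppose $g:[0,1]^2\to[0,1]^2$ satisfies $g(p)\ne p$ for all $p$. Then $\mathbb R_d$ is uncountable.*

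*Proof.* Extend $g$ to the plane by composing it with the coordinatewise retraction onto the square. The extension still has no fixed point.

Given a sequence $(x_n)$ in $\mathbb R_d^2$, put $z_0=0$ and $s_0=1$, and define
$$z_{n+1}=z_n+s_n*\bigl(t\mapsto g((x_n-z_n)/t)\bigr),$$
$$s_{n+1}=\tfrac14\min\bigl(s_n,\|x_n-z_{n+1}\|\bigr).$$

If $s_n>0$, then $x_n-z_{n+1}=s_n(p-g(p))\ne0$, where $p=(x_n-z_n)/s_n$. So $s_n>0$ implies $\neg\neg(s_{n+1}>0)$. By induction, $\neg\neg(s_n>0)$ for every $n$.

Since $\|z_{n+1}-z_n\|\le s_n$ and $s_{n+1}\le s_n/4$, the sequence $(z_n)$ has a limit $z$, and
$$\|z-z_{n+1}\|\le\tfrac43s_{n+1}\le\tfrac13\|x_n-z_{n+1}\|.$$
If $z=x_n$, this gives $x_n=z_{n+1}$. Then $s_{n+1}=0$, a contradiction.

So $\mathbb R_d^2$ is uncountable, and hence so is $\mathbb R_d$. ∎

Now let $T$ be a decidable binary tree with nodes of every length and no infinite path. We construct a map $g$ as in Lemma 6.1.

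*A function detecting paths.* For a binary string $\sigma$ of length $k$, let $I_\sigma$ be the corresponding interval of length $3^{-k}$ in the middle-thirds construction. For $y\in[0,1]$, put
$$\delta(y)=\sum_{k\ge0}2^{-k-1}\min\{\operatorname{dist}(y,I_\sigma):\sigma\in T,\ |\sigma|=k\}\in[0,1].$$

Suppose $\delta(y)=0$. The intervals of level $k$ are separated by positive gaps, so $y\in I_\sigma$ for exactly one $\sigma\in T$ of length $k$. These strings form a path through $T$, which is impossible. Hence $\delta(y)\ne0$.

For $p=(p_1,p_2)\in[0,1]^2$, put $\Delta(p)=\min(\delta(p_1),\delta(p_2))$. Then $\neg\neg(\Delta(p)>0)$.

*A curve on which $\Delta$ is small.* Let $c_k$ be the left endpoint of $I_\sigma$, where $\sigma$ is the leftmost node of $T$ of length $k$. Then $\delta(c_k)\le2^{-k-1}$.

Put $v_k=(c_k,c_{k+1})$ for even $k$, and $v_k=(c_{k+1},c_k)$ for odd $k$. Along the segment from $v_k$ to $v_{k+1}$, one coordinate is constantly $c_{k+1}$. For $t>0$, define
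$$\gamma(t)=v_0+\sum_{k\ge0}\max\bigl(0,\min(1,2-2^{k+1}t)\bigr)\,(v_{k+1}-v_k).$$
The terms of this sum vanish from some index onwards.

If $2^{-k-1}\le t\le2^{-k}$, then $\gamma(t)$ lies on the segment from $v_k$ to $v_{k+1}$. If $t\ge1$, then $\gamma(t)=v_0$. Consequently, for all $t>0$,
$$\gamma(t)\in[0,1]^2\quad\text{and}\quad\Delta(\gamma(t))\le t/2.\tag{3}$$
The finite case distinction on $t$ is legitimate because both conclusions are stable under double negation.

*The map.* Put
$$g(p)=p+\Delta(p)*\bigl(t\mapsto\gamma(t)-p\bigr).$$
This is a limit of convex combinations of points of the square, so it lies in the square.

Suppose $g(p)=p$. If $t=\Delta(p)>0$, then $p=\gamma(t)$, and (3) gives $t\le t/2$, which is absurd. So $\neg(\Delta(p)>0)$, contradicting $\neg\neg(\Delta(p)>0)$.

Thus $g$ has no fixed point, and Lemma 6.1 shows that $\mathbb R_d$ is uncountable. Under CT, Kleene's tree serves as $T$. ∎

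### Proof of Proposition E

Let $(x_n)$ enumerate $R$. Put
$$d_k(t)=\min_{j\le k}|t-x_j|,\qquad F(t)=\sum_{k\ge0}(k+1)^2d_k(t).$$
Every $t$ equals some $x_n$, and then $d_k(t)=0$ for all $k\ge n$. So the sum is finite, and its value does not depend on which $n$ is used. By unique choice, $F$ is a function $R\to R$.

Fix rationals $a<b$ and $k\in\mathbb N$. Put $h=(b-a)/(k+1)$, and consider the $k+2$ points $a,a+h,\dots,b$. At each of them, either $d_k>h/3$ or $d_k<h/2$.

Suppose the second alternative holds at all of them. By the pigeonhole principle, two of the points are at distance less than $h/2$ from the same $x_j$ with $j\le k$. This is impossible, since the points are at least $h$ apart.

So at one of these points, $F>(k+1)(b-a)/3$. As $k$ was arbitrary, $F$ is unbounded on $[a,b]$. ∎

### A remaining question

Theorem A determines the finite-type consequences of countable Cauchy reals. Theorem D shows that countable Dedekind reals have a consequence that does not follow from ¬WLPO. I have not determined all of their finite-type consequences. In particular, I do not know whether countability of $\mathbb R_d$ implies LLPO, or whether it refutes WLPO.
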